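\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Fus}{Fus}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Dih}{Dih}
\DeclareMathOperator{\diag}{diag}

\title{Ribbon disks, fusion number, and ribbon number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The fusion number of a ribbon knot is the least number of bands in a ribbon disk for it, and the ribbon number is the least number of ribbon singularities. We show that these two minima need not be attained by the same disk, even up to isotopy in the 4-ball. The discrepancy is unbounded in both directions. There are knots of fusion number one for which every disk realizing the ribbon number needs arbitrarily many bands. There are also knots of fusion number one and ribbon number at most 30 for which every disk with one band needs arbitrarily many singularities. Furthermore, a single knot can have arbitrarily many disks that are optimal for different trade-offs between bands and singularities.
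\end{abstract}

\maketitle

\section{Introduction}

A ribbon knot is obtained from a collection of disjoint disks in $S^3$ by joining them with bands that may pass through the disks. There are two standard ways to measure the size of such a picture: one can count the bands, or count the times that they pass through the disks. Minimizing the first count gives the \emph{fusion number} $\Fus(K)$, and minimizing the second gives the \emph{ribbon number} $r(K)$. A knot can bound many different ribbon disks, so one may ask whether there is always a simplest one, realizing both numbers. To our knowledge, this question has been open. We answer it in the negative.

A picture as above is called a \emph{ribbon presentation}, and it determines a ribbon disk in $B^4$; see Section~\ref{sec:background}. We allow the two counts to be minimized on different presentations of the same disk.

\begin{define}
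Let $D\subset B^4$ be a ribbon disk. Among all ribbon presentations whose disk is equivalent to $D$ under a diffeomorphism of $B^4$, let $\Fus(D)$ be the least number of bands, and let $r(D)$ be the least number of ribbon singularities.
\end{define}

Thus $\Fus(K)$ and $r(K)$ are the minima of $\Fus(D)$ and $r(D)$ over the ribbon disks for $K$. We prove the following:

\begin{thm}\label{thm:main}
For all integers $m\ge 2$ and $L\ge 0$, there is a ribbon knot $K$ with
\[
\Fus(K)=1\qquad\text{and}\qquad r(K)\le 16m-2,
\]
such that every ribbon disk $D$ for $K$ satisfies $\Fus(D)\ge m$ or $r(D)>L$.
\end{thm}

Note that the bound on $r(K)$ does not depend on $L$. The knots that we construct are satellites, and we do not claim that the constants are sharp.

\subsection{Disks realizing the ribbon number}

Taking $L=16m-2$ in Theorem~\ref{thm:main} gives the answer to the question above.

\begin{cor}
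For every $m\ge2$, there is a knot $K$ of fusion number one such that every ribbon disk $D$ for $K$ with $r(D)=r(K)$ has $\Fus(D)\ge m$. In particular, no ribbon disk realizes both $\Fus(K)$ and $r(K)$.
\end{cor}

\subsection{Disks with one band}

If $\Fus(K)=1$, one can instead minimize the number of singularities over presentations with a single band. The case $m=2$ of Theorem~\ref{thm:main} shows that no function of $r(K)$ bounds the result.

\begin{cor}
For every $L$, there is a knot of fusion number one and ribbon number at most $30$, all of whose ribbon presentations with one band have more than $L$ singularities.
\end{cor}

\subsection{Trading bands for singularities}

For a ribbon knot $K$, set
\[
\cC(K):=\{(\Fus(D),r(D)) : D\text{ is a ribbon disk for }K\}\subset\N^2,
\]
with the product partial order. Some disk realizes both $\Fus(K)$ and $r(K)$ exactly when $\cC(K)$ has a single minimal element.

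\begin{thm}\label{thm:corners}
For every $s\ge1$, there is a ribbon knot $K$ with $\Fus(K)\le s$ such that $\cC(K)$ has at least $s+1$ minimal elements.
\end{thm}

\subsection{Previous work}

Lower bounds for the ribbon number were given by Mizuma~\cite{Mizuma} using the Jones polynomial, and by Mizuma and Tsutsumi~\cite{MT} using the crosscap number. Friedl, Misev, and Zupan~\cite{FMZ} observed that knots of bounded ribbon number have only finitely many Alexander polynomials, and used this to compute many ribbon numbers. For the fusion number, the classical bound is in terms of the homology of the branched double cover; see Nakanishi and Nakagawa~\cite{NN}. Each of these is a bound on one of the two counts that holds for all disks at once. To prove Theorem~\ref{thm:main}, we need bounds that apply to different disks of the same knot in different ways.

The work closest to ours is that of Livingston~\cite{Livingston}. He used the homology of metacyclic covers to bound the number of critical points of knot cobordisms, and applied this to genus one knots whose bands are tied into ribbon knots. Our bound on the number of bands is a version of his argument. It relies in turn on the idea of Casson and Gordon~\cite{CG} that some metabelian representation must extend over any given disk. Our bound on the number of singularities is a twisted form of the finiteness argument of~\cite{FMZ}. The duality that we use for both bounds is the one behind the twisted Fox--Milnor condition of Kirk and Livingston~\cite{KL}.

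The remaining ingredient is a Borromean move, of the kind studied by Habiro~\cite{Habiro}, performed on a knot with two ribbon disks. It makes the group of the first disk arbitrarily complicated without adding a band, and it adds only four singularities to the second disk.

\section{Background on ribbon disks}\label{sec:background}

\subsection{Ribbon presentations}

A \emph{ribbon presentation} of a knot $K$ consists of $f+1$ disjoint disks in $S^3$ and $f$ disjoint bands attached to their boundaries, whose union is an immersed disk bounded by $K$. The bands meet the interiors of the disks transversely, in arcs parallel to their ends. These arcs are the \emph{ribbon singularities}. Every ribbon immersed disk can be decomposed in this way.

Pushing the presentation into $B^4$, with the disks deeper than the bands, gives an embedded disk $D$ with $f+1$ local minima, $f$ saddles, and no local maxima. We write $X_K$ for the exterior of $K$, write $W_D$ for the exterior of $D$, and set $G(D):=\pi_1(W_D)$. We orient $K$, and denote by $\lk$ the homomorphism from $\pi_1(X_K)$ or $G(D)$ to $\Z$ that sends meridians to $1$.

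We use the following standard facts; see \cite[Section~6.2]{GS} and \cite{Gordon}.
\begin{enumerate}
\item[(R1)] The manifold $W_D$ has a handle decomposition with one $0$-handle, $f+1$ $1$-handles, and $f$ $2$-handles. Its boundary is the union of $X_K$ and a solid torus whose core is a meridian.
\item[(R2)] The group $G(D)$ is obtained from the free group of the unlink bounding the disks by adding one relation $x_i=wx_jw^{-1}$ for each band. Here $x_i$ and $x_j$ are the meridians at the ends of the band, and $w$ is the class of its core. In the basis dual to the disks, $w$ has one letter for each singularity on the band.
\item[(R3)] The map $\pi_1(X_K)\to G(D)$ is onto. Its kernel is normally generated by $f$ loops, one encircling each band.
\end{enumerate}

\begin{lem}\label{lem:finite}
For each $L$, there are only finitely many isomorphism classes of pairs $(G(D),\lk)$ with $r(D)\le L$.
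\end{lem}

\begin{proof}
A band without singularities gives a relation $x_i=x_j$ with $i\ne j$, which eliminates a generator. After these eliminations, (R2) gives a presentation with at most $L+1$ meridional generators and at most $L$ relations, each of length at most $2L+2$.
\end{proof}

\subsection{Twisted cohomology}

Let $V$ be a finite-dimensional representation of $\pi_1(X_K)$ or $G(D)$ over a field. We call $V$ \emph{admissible} if $\mu-1$ is invertible on $V$ for a meridian $\mu$. The dual $V^*$ is then admissible as well. We write $h^i$ for the dimension of $H^i$.

The twisted cohomology of a circle or a torus vanishes if some loop acts without the eigenvalue $1$. The exterior of a connected sum is the union of the exteriors of the summands along a meridional annulus. Hence, for admissible $V$, the Mayer--Vietoris sequence gives
\begin{equation}\label{eq:sum}
H^1(X_{K\#K'};V)\cong H^1(X_K;V)\oplus H^1(X_{K'};V).
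\end{equation}

\begin{prop}\label{prop:duality}
Let $D$ be a ribbon disk for $K$, and let $V$ be an admissible representation of $G(D)$. Then
\[
h^1(G(D);V)\le h^1(X_K;V)\le h^1(G(D);V)+h^1(G(D);V^*)\le 2\Fus(D)\dim V.
\]
\end{prop}

\begin{proof}
The first inequality holds because a surjection of groups induces an injection on $H^1$.

Write $W=W_D$. The solid torus in (R1) and its boundary are acyclic, so $H^1(\partial W;V)\cong H^1(X_K;V)$. Consider the exact sequence
\[
H^1(W;V)\to H^1(\partial W;V)\to H^2(W,\partial W;V).
\]
By Poincar\'e--Lefschetz duality, the last term has dimension $h^2(W;V^*)$. By (R1), $W$ has the homotopy type of a $2$-complex with Euler characteristic zero. As $h^0(W;V^*)=0$, we get $h^2(W;V^*)=h^1(W;V^*)$. This proves the second inequality.

Finally, $G(D)$ is generated by $\Fus(D)+1$ elements. A cocycle is determined by its values on these, and the coboundaries have dimension $\dim V$. So $h^1(G(D);V)$ and $h^1(G(D);V^*)$ are both at most $\Fus(D)\dim V$.
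\end{proof}

For an odd prime $p$, let $\Dih_p=\bF_p\rtimes\{\pm1\}$ be the dihedral group of order $2p$. Let $\bF_p^-$ be the admissible representation on $\bF_p$ in which $g$ acts by $(-1)^{\lk(g)}$. A surjection from $\pi_1(X_K)$ or $G(D)$ onto $\Dih_p$ sends meridians to reflections, so such surjections correspond to cocycles with values in $\bF_p^-$ that are not coboundaries. Recall that $H^1(X_K;\bF_p^-)\neq0$ if and only if $p$ divides $\det(K)$. Since $\bF_p^-$ is self-dual, Proposition~\ref{prop:duality} yields the following:

\begin{cor}\label{cor:dihedral}
If $D$ is a ribbon disk for $K$, then $G(D)$ surjects onto $\Dih_p$ if and only if $p$ divides $\det(K)$.
\end{cor}

\section{Knots with two ribbon disks}\label{sec:construction}

Let $J_n$ be the connected sum of $n$ copies of the stevedore knot $6_1$. The stevedore knot has Alexander polynomial $(2t-1)(t-2)$, and it has a ribbon presentation with one band and two singularities. We write $[g,h]=ghg^{-1}h^{-1}$.

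\begin{prop}\label{prop:construction}
Let $p=2k-1$ be an odd prime, and let $N$ and $n$ be positive integers. There is a knot $K=K(p,N,n)$ with the following properties:
\begin{enumerate}
\item\label{c:1} $K$ has a ribbon presentation with $2n+1$ bands and $8n+p+3$ singularities.
\item\label{c:2} $K$ has a ribbon presentation with one band, whose disk $D_0$ has group
\[
G(D_0)=\langle\, x,b \mid xw=wxb\,\rangle,\qquad w=[u^N,b]\,b^k,\qquad u=bxbx^{-1}.
\]
Here $x$ is a meridian and $\lk(b)=0$.
\item\label{c:3} The interior of $X_K$ contains a copy of $X_{J_n}$, whose meridian $a$ normally generates the kernel of $\pi_1(X_K)\to G(D_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: A genus one knot.}
Let $E\times[0,1]\subset S^3$ be a thickened disk, and write $E_j=E\times\{j\}$ for $j\in\{0,1\}$. Cut the annulus $\partial E\times[0,1]$ along two vertical arcs into rectangles $Q$ and $B_1$. Choose an unknotted, untwisted annulus $A$ that meets $E\times[0,1]$ in $Q$ and in $k-1$ further vertical rectangles over the interior of $E$, such that the core of $A$ runs through all $k$ rectangles in the same direction. (The core of $A$ and a slightly enlarged copy of $\partial E$ can be taken to form a $(2,2k)$ torus link.) Let $B_2$ be the closure of $A\setminus Q$.

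The sides of the bands $B_1$ and $B_2$ that are not edges of $Q$ form a knot. It is obtained from the unlink $\partial E_0\cup\partial E_1$ by attaching $B_2$, and this presentation has $2(k-1)$ singularities. It is also obtained from the unlink $O:=\partial A$ by attaching $B_1$.

Place the basepoint just outside $E\times[0,1]$, next to the center of $Q$. Let $x$ and $y$ be the two horizontal loops that first cross $Q$, and then return around one of its two vertical edges. These are coherently oriented meridians, and they freely generate $\pi_1(S^3\setminus O)$. The element $b:=x^{-1}y$ is represented by a loop that encircles $A$ and generates $\pi_1(S^3\setminus A)\cong\Z$.

Consider the loop that follows the outer side of $B_1$, from the edge encircled by $x$ to the edge encircled by $y$. It misses $A$ and encloses all $k$ rectangles, so it represents $b^k$.

Set
\[
Y:=S^3\setminus(E_0\cup E_1\cup B_1\cup B_2)\subset S^3\setminus O.
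\]
Note that the interior of $Q$ lies in $Y$. A loop around $B_2$ next to $Q$ lies in $Y$ and represents $b^{\pm1}$. The loop that crosses $Q$, encircles one of the other $k-1$ rectangles, and comes back through $Q$ also lies in $Y$, and it represents $xb^{\pm1}x^{-1}$. Hence there is an embedded circle $\gamma\subset Y$, passing next to the basepoint, that represents $u^N$.

\emph{Step 2: Clasping the bands along $\gamma$.}
Let $H\subset Y$ be a thin tubular neighborhood of $\gamma$, and let $\ell_1\cup\ell_2\subset H$ be a Bing double of $\gamma$. Each $\ell_i$ bounds an embedded disk $\Delta_i\subset H$ that meets the other component in two points. The group $\pi_1(H\setminus\ell_2)$ is free on a longitude of $H$ and a meridian of $\ell_2$, and $\ell_1$ is conjugate to their commutator or its inverse.

Join $B_2$ to $\ell_2$ by a short arc $\delta_2$ near the basepoint, whose interior misses $A\cup\Delta_1\cup\Delta_2$. Let $U$ be a ball neighborhood of $\delta_2\cup\Delta_2$. Drag a short piece of $B_2$ along $\delta_2$ and across $\Delta_2$, by an isotopy supported in $U$. This gives a thin band $B_2'$ that makes a detour around $\ell_2$, and it carries $O$ to an unlink $O'$. We use the isotopy to identify $\pi_1(S^3\setminus O')$ with the free group on $x$ and $y$.

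Loops outside $U$ keep their classes, so a longitude of $H$ represents $u^N$. The group $\pi_1(U\setminus B_2')$ is infinite cyclic, and its generator maps to $b$. A meridian of $\ell_2$ generates this group, while a loop around $\delta_2$ is trivial in it. Therefore $\ell_1$ represents $[u^N,b]^{\pm1}$, up to conjugation by a word in $u^N$ and $b$.

Next, choose an arc $\delta_1$ from $B_1$, near the edge encircled by $x$, to $\ell_1$. We take its interior to lie in $Y$ and to miss $\Delta_1\cup B_2'$. Join $E_0$ and $E_1$ to two parallel copies of $\Delta_1$ by two parallel strips along $\delta_1$. We obtain disjoint embedded disks $E_0'$ and $E_1'$. The band $B_1$, which runs between the boundaries of the two disks, becomes a band $B_1'$ that makes a detour around $\ell_1$.

We can change the conjugating word by rerouting $\delta_1$ along loops in $Y$ that represent $u^N$ and $b$. We can reverse the direction of the detour by giving the pair of strips a half twist. So we may arrange that the core of $B_1'$ represents
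\[
w=[u^N,b]\,b^k\in\pi_1(S^3\setminus O').
\]
The band $B_2'$ meets each copy of $\Delta_1$ twice. As $H$ misses $E_0$ and $E_1$, the presentation formed by $E_0'$, $E_1'$, and $B_2'$ has $2(k-1)+4=p+3$ singularities, whatever the value of $N$.

\emph{Step 3: Knotting the first band.}
In a small ball next to a segment of $B_1'$, place a ribbon presentation of $J_n$ with $n$ bands and $2n$ singularities, together with a parallel copy. Take the boundary connected sums of $E_0'$ and $E_1'$ with the two copies. This ties the local knot $J_n$ into $B_1'$, and we call the resulting band $B_1''$. Let $K$ be the knot formed by the sides of $B_1''$ and $B_2'$.

Each singularity of the presentation of $J_n$ gives four singularities of the two copies. Hence we have added $2n$ bands and $8n$ singularities to the presentation from Step~2, which proves~\eqref{c:1}.

The knot $K$ is also obtained from the unlink $O'$ by attaching the single band $B_1''$, whose core is homotopic to that of $B_1'$. By (R2), the corresponding disk $D_0$ has group $\langle x,y\mid x=wyw^{-1}\rangle$. Substituting $y=xb$ gives~\eqref{c:2}.

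Finally, take a ball that contains the knotted part of $B_1''$, and remove an open neighborhood of $B_1''$ from it. What remains is a copy of $X_{J_n}$ whose meridian $a$ encircles $B_1''$. So~\eqref{c:3} follows from (R3).
\end{proof}

\section{The group of the disk with one band}

Fix an odd prime $p=2k-1$. Let $D$ be a ribbon disk, and let $\rho\colon G(D)\to GL_2(\C)$ be an irreducible representation that factors through $\Dih_p$. For $z\in\C^*$, let $V_z$ be the representation $g\mapsto z^{\lk(g)}\rho(g)$. A meridian acts on $V_z$ with eigenvalues $\pm z$, so $V_z$ is admissible when $z\ne\pm1$. Since $\rho$ is self-dual, $V_z^*\cong V_{1/z}$. We define
\[
Z(D,\rho):=\{\,z\in\C^*\setminus\{\pm1\} : H^1(G(D);V_z)\neq0\,\}.
\]

\begin{define}
Let $\cZ(p,L)\subset\C^*$ be the union of those sets $Z(D,\rho)$ that are finite, where $D$ ranges over all ribbon disks of all knots with $r(D)\le L$, and $\rho$ ranges over all representations as above.
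\end{define}

A finitely generated group has finitely many homomorphisms to $\Dih_p$. Hence $\cZ(p,L)$ is finite by Lemma~\ref{lem:finite}.

Now let $D_0$ be the disk of Proposition~\ref{prop:construction}, and set
\[
\omega=e^{2\pi i/p},\qquad
S=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
B=\diag(\omega,\omega^{-1}).
\]

\begin{lem}\label{lem:computation}
The only prime dividing the determinant of $K(p,N,n)$ is $p$. The assignment $x\mapsto S$, $b\mapsto B$ defines a representation $\rho_0$ of $G(D_0)$, and the set $Z(D_0,\rho_0)$ is finite and independent of $n$. For any finite set $F\subset\C$, there is an $N$ such that $Z(D_0,\rho_0)\not\subset F$.
\end{lem}

\begin{proof}
Suppose that $x$ is sent to a reflection and $b$ to a rotation in some dihedral group. Then $u$ is sent to $1$, and the relation of $G(D_0)$ becomes $xb^k=b^kxb$; i.e., $b^{2k-1}=1$. This shows that $\rho_0$ is well defined. Together with Corollary~\ref{cor:dihedral} and the fact that determinants of knots are odd, it also proves the first claim.

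Let $z\in\C^*\setminus\{\pm1\}$, and write $X=zS$ for the action of $x$ on $V_z$. Since $X-1$ is invertible, each class in $H^1(G(D_0);V_z)$ is represented by a unique cocycle $d$ with $d(x)=0$. Put $v=d(b)$. Using $d(gh)=d(g)+g\,d(h)$ and the fact that $u$ acts trivially, we find
\[
d(u)=(1+BX)v\qquad\text{and}\qquad d([u^N,b])=N(1-B)\,d(u).
\]
Hence $d(w)=Mv$, where
\[
M=N(1-B)(1+BX)+\sum_{j=0}^{k-1}B^j.
\]
The relation $xw=wxb$ is respected exactly when $XMv=Mv+B^kXv$. Therefore $Z(D_0,\rho_0)$ is the set of roots other than $0$ and $\pm1$ of the polynomial
\[
P_N(z):=\det\bigl((X-1)M-B^kX\bigr).
\]

The matrix $(X-1)M-B^kX$ is quadratic in $z$. Its leading coefficient is $NS(1-B)BS$, and its constant term is $-N(1-B)-\sum_{j<k}B^j$. So $P_N$ has degree four, with leading coefficient $N^2|1-\omega|^2$ and constant term $|N(1-\omega)+c|^2$, where $c=(1-\omega^k)/(1-\omega)\neq0$. In particular, $Z(D_0,\rho_0)$ is finite, and the product of the four roots of $P_N$ is
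\[
\left|1+\frac{c}{N(1-\omega)}\right|^2.
\]
This is a nonconstant polynomial in $1/N$, so it takes infinitely many values. Consequently, the roots of the polynomials $P_N$ cannot all lie in the finite set $F\cup\{0,\pm1\}$.
\end{proof}

\section{Bands versus singularities}

Both of our theorems follow from the next statement, which allows an additional connected summand.

\begin{prop}\label{prop:alternative}
Let $p$ be an odd prime and $L\ge0$. There is an integer $N=N(p,L)$ with the following property. Let $K=K(p,N,n)$ for some $n\ge 1$, and let $K'$ be a knot whose determinant is prime to $p$. Then every ribbon disk $D$ for $K\#K'$ satisfies
\[
\Fus(D)\ge n/2\qquad\text{or}\qquad r(D)>L.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:computation}, we can choose $N$ and $z_0\in Z(D_0,\rho_0)$ such that
\begin{equation}\label{eq:choice}
z_0\notin\cZ(p,L)\qquad\text{and}\qquad z_0^{-1}\notin\cZ(p,L).
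\end{equation}

Let $D$ be a ribbon disk for $K\#K'$. As $p$ divides $\det(K\#K')$, Corollary~\ref{cor:dihedral} gives a surjection $\phi\colon G(D)\to\Dih_p$. We also write $\phi$ for its pullbacks to the groups of $K\#K'$, $K$, and $K'$. Since $p$ does not divide $\det(K')$, the image of $\pi_1(X_{K'})$ is a proper subgroup, so it is generated by the image of the common meridian. By (R3), the restriction of $\phi$ to $\pi_1(X_K)$ is therefore onto. The element $a$ of Proposition~\ref{prop:construction} has $\lk(a)=0$, so $\phi(a)$ is a rotation. We distinguish two cases.

\emph{Case 1: $\phi(a)\ne1$.}
Let $q$ be a prime factor of $2^p-1$. Then $2$ has order $p$ in $\bF_q^*$, and in particular $q>3$. Choose a two-dimensional representation $\sigma$ of $\Dih_p$ over $\bF_q$ in which $\phi(a)$ acts by $\diag(2,2^{-1})$. Let $V$ be the representation
\[
g\mapsto 2^{\lk(g)}\sigma(\phi(g))
\]
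of $G(D)$. Meridians act with eigenvalues $\pm2$, so $V$ is admissible.

The loop $a$ lies on the torus $\partial X_{J_n}$ and acts without the eigenvalue $1$. This torus is therefore acyclic, and $H^1(X_{J_n};V)$ is a direct summand of $H^1(X_K;V)$.

The group $\pi_1(X_{J_n})$ is generated by conjugates of $a$. Hence $\lk$ vanishes on it, and $\phi$ maps it to the abelian group of rotations. So the restriction of $V$ to $X_{J_n}$ is the sum of the two characters that send $a$ to $2$ and to $2^{-1}$. Both numbers are roots of the Alexander polynomial of the stevedore knot. By equation~\eqref{eq:sum}, each character thus contributes at least $n$ to $h^1(X_{J_n};V)$. Using equation~\eqref{eq:sum} again, together with Proposition~\ref{prop:duality}, we obtain
\[
2n\le h^1(X_{J_n};V)\le h^1(X_{K\#K'};V)\le4\Fus(D).
\]

\emph{Case 2: $\phi(a)=1$.}
By Proposition~\ref{prop:construction}\eqref{c:3}, the restriction of $\phi$ to $\pi_1(X_K)$ factors through a surjection $G(D_0)\to\Dih_p$. This sends $x$ to a reflection and $b$ to a nontrivial rotation. Composing $\phi$ with a suitable representation of $\Dih_p$, we obtain a representation $\rho$ of $G(D)$ that has the same pullback to $\pi_1(X_K)$ as $\rho_0$. We write $V_z$ for the twists of both $\rho$ and $\rho_0$.

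We first check that $Z(D,\rho)$ is finite. Proposition~\ref{prop:duality}, applied to $D_0$, shows that $H^1(X_K;V_z)=0$ whenever $z\ne\pm1$ and neither $z$ nor $z^{-1}$ lies in the finite set $Z(D_0,\rho_0)$. On $X_{K'}$, the representation $V_z$ is the sum of the characters that send the meridian to $z$ and to $-z$. So, for $z\neq\pm1$, we have $H^1(X_{K'};V_z)=0$ unless $z$ or $-z$ is a root of the Alexander polynomial of $K'$. By equation~\eqref{eq:sum}, the group $H^1(X_{K\#K'};V_z)$ vanishes for all but finitely many $z$. The first inequality of Proposition~\ref{prop:duality}, applied to $D$, now shows that $Z(D,\rho)$ is finite.

Next, Proposition~\ref{prop:duality} for $D_0$, equation~\eqref{eq:sum}, and Proposition~\ref{prop:duality} for $D$ give
\[
\begin{split}
0<h^1(G(D_0);V_{z_0})&\le h^1(X_K;V_{z_0})\le h^1(X_{K\#K'};V_{z_0})\\
&\le h^1(G(D);V_{z_0})+h^1(G(D);V_{1/z_0}).
\end{split}
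\]
Hence the finite set $Z(D,\rho)$ contains $z_0$ or $z_0^{-1}$. By~\eqref{eq:choice}, it is not contained in $\cZ(p,L)$, and so $r(D)>L$.
\end{proof}

\begin{customthm}{\ref{thm:main}}
For all integers $m\ge 2$ and $L\ge 0$, there is a ribbon knot $K$ with $\Fus(K)=1$ and $r(K)\le16m-2$, such that every ribbon disk $D$ for $K$ satisfies $\Fus(D)\ge m$ or $r(D)>L$.
\end{customthm}

\begin{proof}
Take $n=2m-1$ and $K=K(3,N(3,L),n)$. This knot is nontrivial, as $3$ divides its determinant. By Proposition~\ref{prop:construction}, we have $\Fus(K)=1$ and $r(K)\le8n+6=16m-2$. Now apply Proposition~\ref{prop:alternative} with $K'$ the unknot, noting that $\Fus(D)\ge n/2$ implies $\Fus(D)\ge m$.
\end{proof}

\section{Connected sums and minimal pairs}

\begin{customthm}{\ref{thm:corners}}
For every $s\ge1$, there is a ribbon knot $K$ with $\Fus(K)\le s$ such that $\cC(K)$ has at least $s+1$ minimal elements.
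\end{customthm}

\begin{proof}
Let $p_1,\dots,p_s$ be distinct odd primes. Choose integers $n_1,\dots,n_s$ in this order, such that
\begin{equation}\label{eq:n}
n_j/2>s+2(n_1+\dots+n_{j-1}),
\end{equation}
and set $R=\sum_{i=1}^s(8n_i+p_i+3)$. We then define knots $K_s,\dots,K_1$ in the opposite order. Suppose that $K_i$ has been defined for $i>j$, and let $r_i$ be the number of singularities of its presentation with one band. Put
\[
L_j=R+\sum_{i>j}r_i\qquad\text{and}\qquad K_j=K(p_j,N(p_j,L_j),n_j).
\]
Let $K=K_1\#\cdots\#K_s$. By Lemma~\ref{lem:computation}, the sum of the knots $K_i$ with $i\ne j$ has determinant prime to $p_j$. So Proposition~\ref{prop:alternative} shows that, for every ribbon disk $D$ for $K$ and every $j\in\{1,\dots,s\}$,
\begin{equation}\label{eq:implication}
r(D)\le L_j\quad\Longrightarrow\quad\Fus(D)\ge n_j/2.
\end{equation}

For $0\le j\le s$, form a ribbon disk $\Sigma_j$ for $K$ by taking a boundary connected sum. We use the presentation of Proposition~\ref{prop:construction}\eqref{c:1} for $K_1,\dots,K_j$, and the presentation with one band for the remaining summands. Then
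\[
\Fus(\Sigma_j)\le s+2(n_1+\dots+n_j),
\]
and $r(\Sigma_j)\le L_j$ when $j\ge1$. In particular, $\Fus(K)\le\Fus(\Sigma_0)\le s$.

Choose a minimal element $(f_j,e_j)$ of $\cC(K)$ that is less than or equal to $(\Fus(\Sigma_j),r(\Sigma_j))$. For $j\ge1$, we have $e_j\le L_j$. Hence~\eqref{eq:implication} and~\eqref{eq:n} give
\[
f_j\ge n_j/2>\Fus(\Sigma_{j-1})\ge f_{j-1}.
\]
The $s+1$ minimal elements $(f_0,e_0),\dots,(f_s,e_s)$ are therefore distinct.
\end{proof}

\end{document}
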